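\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assu}[theorem]{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\cn}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Dr}{\mathcal{D}}
\newcommand{\Hr}{\mathcal{H}}
\newcommand{\Lr}{\mathcal{L}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\xD}{\mathbb{D}}
\newcommand{\xR}{\mathbb{R}}
\newcommand{\xT}{\mathbb{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\tp}{\tilde p}
\newcommand{\tv}{\tilde v}
\newcommand{\tth}{\tilde\theta}
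\newcommand{\trho}{\tilde\rho}

\begin{document}

\title[Uniform existence at low Mach number]{A short proof of uniform existence for the full Navier--Stokes equations at low Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alazard proved that classical solutions of the full Navier--Stokes equations, with large temperature variations and general initial data, exist and remain bounded on a time interval independent of the Mach, Reynolds and P\'eclet numbers. We prove this theorem, with the same norms and the same range of parameters, by four energy estimates. The main one comes from applying a power of the acoustic operator of M\'etivier and Schochet to the pressure and to a corrected velocity. The proof uses no frequency localization, no paradifferential calculus and no iterated time derivatives. It also shows that one of the two structural assumptions of the theorem can be dropped.
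\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gas at low Mach number evolves on two time scales. Sound waves are fast, while the temperature changes slowly. If the temperature variations are large, the waves travel through a medium which is itself unknown. If the gas also conducts heat, the large terms in the equations are not skew-symmetric. Alazard~\cite{A} proved that classical solutions are nevertheless bounded uniformly in all the parameters. The purpose of this paper is to give a short proof of his theorem.

\subsection{The equations}
Let $P$, $v$ and $\Tr$ be the pressure, velocity and temperature of a perfect gas, with density $P/(R\Tr)$ and internal energy $C_V\Tr$. Put $\gamma=1+R/C_V$ and $D_t=\partial_t+v\cdot\nabla$. In dimensionless form,
\begin{equation}\label{phys}
\left\{
\begin{aligned}
&D_tP+\gamma P\cn v=(\gamma-1)\bigl(\kappa\cn(k\nabla\Tr)+\eps\mathcal Q\bigr),\\
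&\frac{P}{R\Tr}D_tv+\frac{\nabla P}{\eps^2}=\mu\cn\sigma,\\
&\frac{C_VP}{R\Tr}D_t\Tr+P\cn v=\kappa\cn(k\nabla\Tr)+\eps\mathcal Q .
\end{aligned}
\right.
\end{equation}
Here $\sigma=\zeta(\nabla v+(\nabla v)^t)+\eta(\cn v)I_d$, and $\mathcal Q=\eps^{\ell}\mu\,\sigma:\nabla v$ for some $\ell\ge0$. The coefficients $k,\zeta,\eta$ are smooth functions of $\Tr$, and $k$, $\zeta$, $\zeta+\eta$ are positive. The Mach number and the inverse Reynolds and P\'eclet numbers form the parameter
\[
a=(\eps,\mu,\kappa)\in A:=(0,1]\times[0,1]\times[0,1].
\]
The domain $\xD$ is $\xR^d$ or $\xT^d$, with $d\ge1$, and $\norm{\cdot}_j$ is the norm of $H^j(\xD)$.

For isentropic flows, uniform bounds go back to Klainerman and Majda~\cite{KM}, and the limit $\eps\to0$ is studied in \cite{Dan,DG,LM,Ukai} among many other works. The non-isentropic Euler equations with general data were treated by M\'etivier and Schochet~\cite{MS}. The full system was treated in~\cite{A}, and general equations of state in~\cite{A2}. Later work on heat-conducting flows with large temperature variations concerns dispersive corrections~\cite{LST}, magnetohydrodynamics~\cite{JJLX}, domains with boundaries~\cite{GJJO,Sun} and diffusion waves~\cite{JLM}.

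\subsection{Uniform stability}
For perfect gases the result is the following.

\begin{theorem}\label{th:gas}
Let $s>1+d/2$ be an integer and let $\underline P,\underline\Tr,c_0,M_0>0$. There are $T,M>0$ such that, for all $a\in A$ and all data with $P_0\ge c_0$, $\Tr_0\ge c_0$ and
\[
\eps^{-1}\norm{P_0-\underline P}_{s+1}+\norm{v_0}_{s+1}+\norm{\Tr_0-\underline\Tr}_{s+1}\le M_0,
\]
the system \eqref{phys} has a unique solution with $P,\Tr>0$ and $(P-\underline P,v,\Tr-\underline\Tr)\in C^0([0,T];H^{s+1})$. On $[0,T]$ it satisfies
\[
\eps^{-1}\norm{P-\underline P}_{s}+\norm{v}_{s}+\norm{\Tr-\underline\Tr}_{s}\le M .
\]
\end{theorem}

This is \cite[Theorem 1.2]{A}, with the lower bound $c_0$ made explicit; Remark~\ref{rem:lower} shows that positivity alone is not enough. It follows from the more precise Theorem~\ref{th:main} below, which contains the main result \cite[Theorem 2.7]{A}. The convergence theorems of~\cite{A} take the uniform bounds as a hypothesis, and we do not revisit them.

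We now describe the difficulty and the method. In suitable variables the sound waves obey an equation
\[
E\,D_tX+\eps^{-1}LX=\cdots,\qquad
L=\begin{pmatrix}0&\cn\\ \nabla&0\end{pmatrix},
\]
where the matrix $E$ depends on the temperature. Differentiating in $x$ creates terms of size $\eps^{-1}\nabla E$. In~\cite{A} they are avoided by applying powers of $\eps\partial_t$. Because of diffusion, this operator has order two at high frequencies. The frequency space is therefore cut in two, and each part needs its own product and commutator estimates. Jiang, Ju, Li and Xin gave a simpler proof without this splitting, but of a weaker statement: $\mu$ and $\kappa$ are fixed and positive, and the data are smoother (see \cite[Remark 1.1]{JJLX}).

We use instead the operator $\Ar=E^{-1}L$. It commutes with the singular term and has order one at all frequencies. Three facts make it suitable for the full system.
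\begin{enumerate}
\item The temperature, together with $\eps$ times the acoustic unknowns, can be estimated first. Plain differentiation suffices, up to the highest order and uniformly in $a$.
\item The commutator $[D_t,\Ar^s]$ involves only $s-1$ derivatives of $D_tE$. These are controlled with or without diffusion.
\item After one application of $\Ar$, viscosity and heat conduction reduce to a single damping term of strength $\mu+\kappa$, plus a source controlled by (1).
\end{enumerate}
The remaining errors are at most linear in the dissipation, so they are small on short time intervals. At no point is $\eps$ assumed small.

Several ingredients are borrowed. The powers of $\Ar$, and the idea of correcting the vorticity by means of the entropy, were introduced for the Euler equations in~\cite{MS}. The corrected velocity $w$ and the unknown $\trho$ used below come from the $L^2$ estimates of \cite[Section 4]{A}. So does the cross term for $\nabla p$, a device familiar from~\cite{MN}. Our treatment of the term $y$ in Section~\ref{s:slow} adapts a splitting from \cite[Section 6]{A}. For fixed $\mu,\kappa>0$, an estimate of type (1) appears in~\cite{JJLX}. What we add is the uniform version of (1), the computation (3), and a vorticity correction that needs no entropy function.

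\section{Main result}

As in~\cite{A}, we study the following system for $U=(p,v,\theta)$, with values in $\xR\times\xR^d\times\xR$:
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&g_1D_tp+\eps^{-1}\cn v-\eps^{-1}\kappa B_1\theta=\Upsilon_1,\\
&g_2D_tv+\eps^{-1}\nabla p-\mu B_2v=0,\\
&g_3D_t\theta+\cn v-\kappa B_3\theta=\eps\Upsilon_3 .
\end{aligned}
\right.
\end{equation}
For $i=1,3$,
\begin{gather*}
B_i\theta=\chi_i\cn(\beta\nabla\theta),\qquad
\Upsilon_i=\chi_iF(\theta,\sqrt\mu\,\nabla v),\\
B_2v=\chi_2\cn\bigl(\zeta(\nabla v+(\nabla v)^t)\bigr)+\chi_2\nabla(\eta\cn v).
\end{gather*}
Throughout the paper,
\[
\phi=(\theta,\eps p),\qquad \psi=(\eps p,\eps v,\theta),\qquad \nu=\sqrt{\mu+\kappa}.
\]

\subsection{Structural assumption}
\begin{assu}\label{assu}
The $g_i$ are smooth functions of $\phi$, the $\chi_i$ are smooth functions of $\eps p$, and $\beta,\zeta,\eta$ are smooth functions of $\theta$. The functions
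\begin{equation}\label{positive}
g_1,\ g_2,\ g_3,\ \chi_1,\ \chi_2,\ \chi_3-\chi_1,\ \beta,\ \zeta,\ \zeta+\eta
\end{equation}
are positive. The function $F$ is smooth and $F(0)=0$. It may depend on $a$, provided it stays in a bounded subset of $C^\infty$.
\end{assu}

These are the conditions of \cite[Assumption 2.1]{A}. We do not need the compatibility conditions of \cite[Assumption 2.2]{A}.

\subsection{Uniform stability result}
Fix an integer $s>1+d/2$; thus $s\ge2$. Put $\norm{u}_{s,\nu}=\norm u_s+\nu\norm u_{s+1}$. A term with a vanishing coefficient is always understood to be absent.

\begin{definition}
Define the functions of time
\begin{align*}
N&=\norm{(p,v)}_s+\norm{\psi}_{s,\nu},\\
\Dr_0&=\sqrt\kappa\,\norm{\nabla\theta}_{s,\nu}+\sqrt\mu\,\norm{\eps\nabla v}_{s,\nu},\\
\Dr&=\Dr_0+\sqrt\mu\,\norm{\nabla v}_s+\nu\norm{\cn v}_s+\nu\norm{\nabla p}_s,
\end{align*}
and set $\norm{U}_{\Hr^s_a(T)}=\sup_{[0,T]}N+\norm{\Dr}_{L^2(0,T)}$.

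Let $s_a=s+1$ if $\nu>0$ and $s_a=s$ if $\nu=0$. A solution on $[0,T]$ is \emph{regular} if $U\in C^0([0,T];H^{s_a})$ and $(\sqrt\mu\,v,\sqrt\kappa\,\theta)\in L^2(0,T;H^{s+2})$.
\end{definition}

The quantities $N(0)$ and $\norm U_{\Hr^s_a(T)}$ are equivalent to the two norms of \cite[Definition 2.4]{A}, uniformly in $a$. Regular solutions are classical.

\begin{theorem}\label{th:main}
Let Assumption~\ref{assu} hold. For every $M_0>0$ there are $T,M>0$ such that, for all $a\in A$ and all initial data with $N(0)\le M_0$, the system \eqref{sys} has a regular solution on $[0,T]$ with
\[
\norm{U}_{\Hr^s_a(T)}\le M .
\]
It is the only solution with these data for which $N$ is bounded.
\end{theorem}

\subsection{Change of variables}
\begin{proof}[Proof of Theorem~\ref{th:gas} given Theorem~\ref{th:main}]
Set $P=\underline Pe^{\eps p}$ and $\Tr=\underline\Tr e^\theta$. Then \eqref{phys} becomes \eqref{sys}, with $F=\mathcal Q$, $\beta=k\Tr$ and
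\[
g_1=\frac1\gamma,\quad g_2=\frac1{R\Tr},\quad g_3=\frac{C_V}R,\quad
\chi_1=\frac{\gamma-1}{\gamma P},\quad \chi_2=\chi_3=\frac1P .
\]
Since $P_0,\Tr_0\ge c_0$, the inequalities \eqref{moser} below bound $U(0)$ in $H^{s+1}$ uniformly in $a$. Apply Theorem~\ref{th:main} with the index $s$ if $\nu>0$, and with the index $s+1$ if $\nu=0$. The same inequalities give the bounds for $P$ and $\Tr$.
\end{proof}

\begin{remark}\label{rem:lower}
Take $a=(1,0,0)$, $v_0=0$, $\Tr_0=\underline\Tr$, and positive pressures $P_0$ equal to $h^2+|x|^2$ in a fixed neighborhood of the origin, with $P_0-\underline P$ bounded in $H^{s+1}$ as $h\to0$. The Euler equations are invariant under dilations of $(t,x)$ and under multiplication of $P$ by a constant. By finite speed of propagation, $v(t,x)=V(t/h,x/h)$ for $(t/h,x/h)$ near the origin, where $V$ does not depend on $h$. Moreover $\partial_t\cn V(0,0)=-2dR\underline\Tr\neq0$. Hence $\cn v$ reaches the size $1/h$ in a time of order $h$. So the hypothesis involving $c_0$ cannot be replaced by positivity.
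\end{remark}

\section{Preliminaries}

\subsection{Calculus inequalities}
We use the following classical estimates; see \cite[Theorem 8.3.1]{Hor} and \cite[Chapter 2]{Maj}. The implicit constants depend only on $d$ and on the indices. First,
\begin{equation}\label{prod}
\norm{fg}_j\lesssim\norm f_k\norm g_j\qquad(k>d/2,\ |j|\le k).
\end{equation}
Next, for integers $k\ge1$, smooth $G$ and $|\alpha|\le k$,
\begin{gather}
\begin{gathered}
\norm{fg}_k\lesssim\norm f_{L^\infty}\norm g_k+\norm f_k\norm g_{L^\infty},\\
\norm{G(u)-G(0)}_k\le C_{G,k}(\norm u_{L^\infty})\norm u_k,
\end{gathered}\label{moser}\\
\norm{[\partial^\alpha,f]g}_0\lesssim\norm{\nabla f}_{L^\infty}\norm g_{k-1}+\norm{\nabla f}_{k-1}\norm g_{L^\infty}.\label{tame}
\end{gather}
Finally, $[\partial^\alpha,f]g$ is a sum of terms $\partial^{\alpha'}(\partial_if\,\partial^{\alpha''}g)$ with $|\alpha'|+|\alpha''|=|\alpha|-1$. Hence \eqref{prod} with $k=s-1$ gives
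\begin{equation}\label{comm}
\norm{[\partial^\alpha,f]g}_j\lesssim\norm{\nabla f}_{s-1}\norm g_{j+|\alpha|-1}\qquad(j\ge0,\ j+|\alpha|\le s).
\end{equation}

\subsection{The a priori estimate}
A truncation, made in \S\ref{ss:end}, will allow us to assume that
\begin{equation}\label{bounded}
\text{the functions \eqref{positive} and their reciprocals are bounded.}
\end{equation}

\begin{proposition}\label{prop:apriori}
Let Assumption~\ref{assu} and \eqref{bounded} hold, and let $M_0>0$. There is $K_*\ge M_0$ with the following property. For every $M>0$ there is $T_M\in(0,1]$ such that, for all $a\in A$, all $T\le T_M$ and all regular solutions on $[0,T]$,
\[
N(0)\le M_0\ \text{ and }\ \norm U_{\Hr^s_a(T)}\le M
\quad\Longrightarrow\quad \norm U_{\Hr^s_a(T)}\le K_* .
\]
\end{proposition}

The proof ends in Section~\ref{s:end}. Until then, $U$ is a regular solution satisfying the two hypotheses.

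\smallskip\noindent\emph{Conventions.}
The letter $K$ denotes constants that depend only on $d$, $s$, $M_0$ and the coefficients. The letter $C$ denotes constants that may also depend on $M$. Neither depends on $a$, $T$ or $U$. We write
\[
u=O_j(\Lambda)\quad\text{to mean}\quad \norm{u(t)}_j\le C\Lambda(t)\ \text{ for almost every } t.
\]
We write $c(\phi)$ for any smooth function built from the coefficients. We freely use $\mu\le\sqrt\mu\le\nu$ and $\kappa\le\sqrt\kappa\le\nu\le\sqrt2$.

Since $\norm\Dr_{L^2(0,T)}\le M$, we can choose $T_M$ so that
\begin{equation}\label{small}
\int_0^TC(1+\Dr)\,dt\le C(1+M)\sqrt{T_M}\le1
\end{equation}
for each of the finitely many constants $C$ that occur. Thus \emph{a term bounded by $C(1+\Dr)$ in a differential inequality is harmless}.

All singular terms will be removed by the following standard lemma. Its proof is recalled in the appendix.

\begin{lemma}\label{lem:energy}
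Let $G$ be a diagonal matrix of positive smooth functions of $\phi$. Let $S=\sum_jS_j(\phi)\partial_j+S_0(t,x)$ be skew-symmetric in $L^2$, with $S_j$ smooth and $S_0$ bounded. Let $W\in C^0([0,T];L^2)$ solve $GD_tW+SW=f$. For each component $i$, assume either that $f_i\in L^2(0,T;L^2)$, or that $f_i\in L^2(0,T;H^{-1})$ and $W_i\in L^2(0,T;H^1)$. Then $\scal{GW}W$ is absolutely continuous and
\[
\frac d{dt}\scal{GW}W\le2\scal fW+C\norm W_0^2 ,
\]
with $C$ independent of $S$.
\end{lemma}

For the diffusion terms we integrate by parts. If $c(\phi)\ge K^{-1}$, then
\begin{equation}\label{diff}
\begin{aligned}
\scal{c(\phi)\Delta u}u&\le-K^{-1}\norm{\nabla u}_0^2+C\norm{\nabla u}_0\norm u_0,\\
\scal{c(\phi)\nabla\cn u}u&\le C\norm{\nabla u}_0\norm u_0 .
\end{aligned}
\end{equation}

\subsection{Bounds read from the equations}
Let $\Lr=\chi_2\zeta\Delta+\chi_2(\zeta+\eta)\nabla\cn$ be the principal part of $B_2$. The equations for $\psi$ are
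\begin{equation}\label{psi}
\left\{
\begin{aligned}
g_1D_t(\eps p)+\cn v&=\kappa\chi_1\beta\Delta\theta+r_1,\\
g_2D_t(\eps v)+\nabla p&=\mu\Lr(\eps v)+\mu r_2,\\
g_3D_t\theta+\cn v&=\kappa\chi_3\beta\Delta\theta+r_3,
\end{aligned}
\right.
\end{equation}
where $r_2=\eps(B_2-\Lr)v$ and $r_i=\kappa\chi_i\beta'|\nabla\theta|^2+\eps\Upsilon_i$ for $i=1,3$.

\begin{lemma}\label{lem:crude}
Let $Y=(D_t\psi,\kappa\nabla^2\theta,\mu\eps\nabla^2v)$ and $i=1,3$. Then
\begin{gather*}
\Upsilon_i=O_s(1+\Dr),\qquad (\eps\Upsilon_i,r_i)=O_s(1),\qquad \nu r_i=O_{s+1}(1+\Dr),\\
(B_2-\Lr)v=O_{s-1}(1),\qquad \nu r_2=O_s(1),\\
Y=O_{s-1}(1),\qquad \nu Y=O_s(1+\Dr).
\end{gather*}
\end{lemma}

\begin{proof}
Since $s-1>d/2$, both $U$ and $\nabla U$ are bounded by $C$ in $L^\infty$. So \eqref{moser} gives
\[
\norm{\Upsilon_i}_k\le C(\norm\phi_k+\sqrt\mu\norm{\nabla v}_k),\qquad
\norm{c(\phi)\,\partial_j\psi\otimes\partial_l\psi}_k\le C\norm\psi_{k+1}.
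\]
Also $(B_2-\Lr)v$ is a sum of terms $c(\phi)\partial_j\theta\,\partial_lv$. Taking $k=s-1,s,s+1$ gives the first two lines. The bounds for $\kappa\nabla^2\theta$ and $\mu\eps\nabla^2v$ follow from the definitions of $N$ and $\Dr_0$. Those for $D_t\psi$ then follow from \eqref{psi}, because $\Dr$ contains $\nu\norm{\cn v}_s$ and $\nu\norm{\nabla p}_s$.
\end{proof}

\section{The slow components}\label{s:slow}

\begin{proposition}\label{prop:slow}
We have $\sup_{[0,T]}\norm\psi_{s,\nu}+\norm{\Dr_0}_{L^2(0,T)}\le K$.
\end{proposition}

\begin{proof}
Let $Z=\partial^\alpha$ with $|\alpha|\le s$, or $Z=\nu\partial^\alpha$ with $|\alpha|=s+1$. Set $(\tp,\tv,\tth)=Z\psi$. This vector is $O_0(1)$, and $(\sqrt\mu\,\tv,\sqrt\kappa\,\tth)=O_1(1+\Dr)$.

\smallskip\noindent{\sc Step 1:} Commutators.
By \eqref{tame} and Lemma~\ref{lem:crude},
\[
[Z,c(\phi)]Y=O_0(1+\Dr).
\]
If $|\alpha|\le s$, then $[Z,v]\cdot\nabla\psi=O_0(1)$ by \eqref{comm}. If $Z=\nu\partial^{\alpha'}\partial_j$ with $|\alpha'|=s$, then
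\[
[Z,v]\cdot\nabla\psi=Zv\cdot\nabla\psi
+\nu\sum_l\bigl([\partial^{\alpha'},\partial_l\psi]\partial_jv_l+[\partial^{\alpha'},v_l]\partial_l\partial_j\psi\bigr).
\]
By \eqref{comm}, the last term is bounded in $L^2$ by $K\nu\norm v_s\norm\psi_{s+1}\le C$. The first two components of $Zv\cdot\nabla\psi$ are $\tv\cdot\nabla(p,v)=O_0(1)$. Only the third one must be kept. We put $y=Zv\cdot\nabla\theta$ if $|\alpha|=s+1$, and $y=0$ otherwise. Applying $Z$ to \eqref{psi} now gives
\begin{align*}
g_1D_t\tp+\eps^{-1}\cn\tv&=\kappa\chi_1\beta\Delta\tth+O_0(1+\Dr),\\
g_2D_t\tv+\eps^{-1}\nabla\tp&=\mu\Lr\tv+O_{-1}(\mu)+O_0(1+\Dr),\\
g_3D_t\tth+\eps^{-1}\cn\tv&=\kappa\chi_3\beta\Delta\tth-g_3y+O_0(1+\Dr),
\end{align*}
where the term $O_{-1}(\mu)$ is $\mu Zr_2$.

\smallskip\noindent{\sc Step 2:} Symmetrization.
Set
\begin{equation}\label{delta}
\delta=\chi_1/\chi_3\in(0,1),\qquad \gamma_1=1/g_1,\qquad \gamma_2=\delta g_3/g_1,
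\end{equation}
and $\trho=g_1\tp-\delta g_3\tth$, so that $\tp=\gamma_1\trho+\gamma_2\tth$. Subtracting $\delta$ times the third equation from the first eliminates $\Delta\tth$. Since $D_t\phi$ is bounded in $L^\infty$, we get
\begin{align*}
\frac{\gamma_1}{1-\delta}D_t\trho+\frac{\gamma_1}\eps\cn\tv&=\frac{\gamma_2}{1-\delta}\,y+O_0(1+\Dr),\\
g_2D_t\tv+\frac1\eps\nabla(\gamma_1\trho+\gamma_2\tth)&=\mu\Lr\tv+O_{-1}(\mu)+O_0(1+\Dr),\\
\gamma_2g_3D_t\tth+\frac{\gamma_2}\eps\cn\tv&=\kappa\gamma_2\chi_3\beta\Delta\tth-\gamma_2g_3y+O_0(1+\Dr).
\end{align*}
The terms in $1/\eps$ form a skew-symmetric operator acting on $W=(\trho,\tv,\tth)$. Let $G=\diag(\gamma_1/(1-\delta),g_2I_d,\gamma_2g_3)$. Lemma~\ref{lem:energy} and \eqref{diff} give
\begin{multline}\label{slowineq}
\frac d{dt}\scal{GW}W+K^{-1}\bigl(\mu\norm{\nabla\tv}_0^2+\kappa\norm{\nabla\tth}_0^2\bigr)\\
\le C(1+\Dr)+|\scal y{c_1(\phi)\tp}|+|\scal y{c_2(\phi)\tth}|
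\end{multline}
for some smooth functions $c_1,c_2$.

\smallskip\noindent{\sc Step 3:} The term $y$.
Let $|\alpha|=s+1$. Moving the factor $\eps$ from $p$ to $v$, we find
\[
|\scal y{c_1\tp}|=|\scal{\tv\cdot\nabla\theta}{c_1Zp}|\le C\nu\norm{\nabla p}_s\le C\Dr .
\]
If $\mu\ge\kappa$, then $\norm y_0\le C\sqrt\mu\norm{\nabla v}_s\le C\Dr$, and we pair this with $\tth=O_0(1)$. If $\kappa\ge\mu$, then \eqref{prod} gives $\norm y_{-1}\le C\nu\norm v_s\le C\sqrt\kappa$, and we pair this with $\sqrt\kappa\,\tth=O_1(1+\Dr)$. In both cases $|\scal y{c_2\tth}|\le C(1+\Dr)$.

By \eqref{bounded}, $\scal{GW}W$ and $\norm{Z\psi}_0^2$ are comparable up to a factor $K$. Integrate \eqref{slowineq}, use \eqref{small}, and sum over $\alpha$.
\end{proof}

From now on the coefficients obey bounds that do not involve $M$:
\begin{equation}\label{coef}
\norm{\nabla c(\phi)}_{s-1}\le K,\qquad \norm{c(\phi)u}_j\le K\norm u_j\quad(|j|\le s).
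\end{equation}

\section{The fast components}

\subsection{The acoustic operator}
For pairs $X=(X_1,X_2)$ with values in $\xR\times\xR^d$, put $E=\diag(g_1,g_2I_d)$ and
\[
LX=(\cn X_2,\nabla X_1),\qquad \Ar=E^{-1}L,\qquad (X,X')_E=\scal{EX}{X'} .
\]
Then $(\Ar X,X')_E=-(X,\Ar X')_E$ for $X\in L^2$ and $X'\in H^1$. By \eqref{coef},
\begin{equation}\label{Abound}
\norm{\Ar X}_j\le K\norm X_{j+1}\qquad(|j|\le s).
\end{equation}

\begin{lemma}\label{lem:A}
For every $X$ and $1\le j\le s$,
\begin{gather}
\norm{[D_t,\Ar^s]X}_0\le C\norm X_s,\qquad
\norm{[\Ar^j,c(\phi)]X}_0\le K\norm X_{j-1},\label{Acomm}\\
\norm{X_1}_s+\norm{\cn X_2}_{s-1}\le K\bigl(\norm{\Ar^sX}_0+\norm X_{s-1}\bigr).\label{Aell}
\end{gather}
\end{lemma}

\begin{proof}
The operator $[D_t,\Ar]$ has order one in $x$. Its coefficients are $D_t(1/g_i)$ and $\nabla v/g_i$, which are $O_{s-1}(1)$ by Lemma~\ref{lem:crude}. By \eqref{prod}, it maps $H^{l+1}$ to $H^l$ with norm at most $C$ for $0\le l\le s-1$. The first estimate follows from \eqref{Abound} and
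\[
[D_t,\Ar^s]=\sum_{l=0}^{s-1}\Ar^l[D_t,\Ar]\Ar^{s-1-l}.
\]
The second follows from the same expansion, since $[\Ar,c(\phi)]$ is the multiplication by a matrix of norm at most $K$ in $H^{s-1}$.

For \eqref{Aell}, move the coefficients to the left, one at a time. This gives
\[
\Ar^s=E_sL^s+\sum_{l=1}^{s-1}\Ar^{s-1-l}\,\Gamma_l\,L^l .
\]
Here $E_s$ is diagonal, its entries are products of factors $1/g_1$ and $1/g_2$, and the matrices $\Gamma_l$ have entries of the form $c(\phi)\nabla\phi$. The sum maps $H^{s-1}$ to $L^2$ with norm at most $K$. It remains to note that
\[
|\widehat{L^sX}(\xi)|^2=|\xi|^{2s}|\widehat{X_1}|^2+|\xi|^{2s-2}|\xi\cdot\widehat{X_2}|^2 .\qedhere
\]
\end{proof}

\subsection{The corrected velocity}
Let $\Phi(\theta)=\int_0^\theta\beta$, so that $B_i\theta=\chi_i\Delta\Phi(\theta)$ for $i=1,3$. Let $\underline\chi=\chi_1(0)$ and define
\[
w=v-\kappa\underline\chi\nabla\Phi(\theta),\qquad X=(p,w),\qquad Q=\Ar(0,w)=(q,0),
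\]
where $q=g_1^{-1}\cn w$. Proposition~\ref{prop:slow} and \eqref{moser} give
\begin{equation}\label{vw}
\norm{v-w}_s\le K,\qquad
\norm{v-w}_{s+1}+\norm{\kappa B_1\theta}_s+\norm{\kappa B_3\theta}_s\le K(1+\Dr_0).
\end{equation}
In particular $X=O_s(1)$ and $q=O_{s-1}(1)$.

\begin{lemma}\label{lem:eq}
We have
\begin{equation}\label{eqX}
D_tX+\eps^{-1}\Ar X=(f,h),\qquad f=O_s(1+\Dr),\quad h=O_0(1).
\end{equation}
If $\nu=0$ then $h=0$. If $\nu>0$ then
\begin{equation}\label{damping}
\Ar(0,h)=\nu^2\bigl(m\,\Ar^2Q+(r,0)\bigr),\qquad \norm r_{s-2}\le C+K\Dr_0,
\end{equation}
where $m$ is a convex combination of two fixed smooth functions of $\phi$, both at least $K^{-1}$.
\end{lemma}

\begin{proof}
The first two equations of \eqref{sys} give \eqref{eqX} with
\begin{align*}
g_1f&=\Upsilon_1+\frac{\chi_1(\eps p)-\chi_1(0)}\eps\,\kappa\Delta\Phi(\theta),\\
h&=\mu g_2^{-1}B_2v-\kappa\underline\chi\nabla(\beta D_t\theta)+\kappa\underline\chi\beta\sum_j\partial_j\theta\,\nabla v_j .
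\end{align*}
The difference quotient has the form $c(\phi)p$, so it is $O_s(1)$. The bounds for $f$ and $h$ follow from \eqref{vw}, Lemma~\ref{lem:crude} and $s\ge2$.

Let $\nu>0$. Write $u\sim u'$ if $\norm{u-u'}_{s-2}\le\nu^2(C+K\Dr_0)$. Insert $g_3D_t\theta=-\cn v+\kappa B_3\theta+\eps\Upsilon_3$ in the formula for $h$. By \eqref{vw} and Lemma~\ref{lem:crude},
\[
\cn h\sim\mu\cn(g_2^{-1}\Lr v)+\kappa\underline\chi\Delta(\beta g_3^{-1}\cn v).
\]
Since $v=O_s(1)$, the estimate \eqref{comm} with $j=s-2$ lets us move the coefficients outside the derivatives. Hence
\[
\cn h\sim\nu^2n\,\Delta\cn v,\qquad
n=\frac\mu{\nu^2}\,\frac{\chi_2(2\zeta+\eta)}{g_2}+\frac\kappa{\nu^2}\,\frac{\underline\chi\beta}{g_3}.
\]
By \eqref{vw} we may replace $\cn v$ by $\cn w=g_1q$. Using \eqref{comm} again, with $q=O_{s-1}(1)$, we get
\[
\cn h\sim\nu^2n\,g_1g_2\cn(g_2^{-1}\nabla q).
\]
Division by $g_1$ gives \eqref{damping} with $m=ng_1g_2$.
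\end{proof}

\subsection{The acoustic estimate}
\begin{proposition}\label{prop:fast}
We have
\[
\sup_{[0,T]}\bigl(\norm X_0+\norm{\Ar^sX}_0\bigr)+\nu\norm{\cn v}_{L^2(0,T;H^s)}\le K .
\]
\end{proposition}

\begin{proof}
Multiply \eqref{eqX} by $E$ and apply Lemma~\ref{lem:energy} with $S=\eps^{-1}L$. This gives $\frac d{dt}(X,X)_E\le C(1+\Dr)$, hence $\norm X_0\le K$.

Next, $W=\Ar^sX$ is $O_0(1)$. By \eqref{Abound} and \eqref{Acomm} it solves
\[
D_tW+\eps^{-1}\Ar W=\Ar^s(0,h)+O_0(1+\Dr).
\]
If $\nu>0$, then $W\in L^2(0,T;H^1)$ and $\Ar^s(0,h)\in L^2(0,T;H^{-1})$. If $\nu=0$, then $h=0$. So Lemma~\ref{lem:energy} applies in both cases:
\[
\frac d{dt}(W,W)_E\le2(\Ar^s(0,h),W)_E+C(1+\Dr).
\]

Suppose $\nu>0$. The operator $\Ar$ exchanges the scalar and vector components, so $\Ar^{s-1}(0,h)$ is orthogonal to $\Ar^{s+1}(p,0)$. Therefore
\[
(\Ar^s(0,h),W)_E=-(\Ar^{s-1}(0,h),\Ar^{s+1}X)_E=-(\Ar^{s-1}(0,h),\Ar^sQ)_E .
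\]
By \eqref{damping},
\[
\Ar^{s-1}(0,h)=\nu^2\bigl(m\,\Ar^sQ+[\Ar^{s-2},m]\Ar^2Q+\Ar^{s-2}(r,0)\bigr).
\]
The commutator vanishes if $s=2$. Otherwise \eqref{Acomm} bounds it in $L^2$ by $K\norm q_{s-1}\le C$. The last term is bounded in $L^2$ by $C+K\Dr_0$. Young's inequality now gives, for all $\nu\ge0$,
\[
\frac d{dt}(W,W)_E+K^{-1}\nu^2\norm{\Ar^sQ}_0^2\le C(1+\Dr)+K\Dr_0^2 .
\]
By \eqref{small} and Proposition~\ref{prop:slow}, the integral of the right-hand side is at most $K$. Also $\norm{W(0)}_0\le K$. This bounds $W$ in $L^\infty(0,T;L^2)$ and $\nu\Ar^sQ$ in $L^2(0,T;L^2)$. Finally, \eqref{Aell} applied to $Q$, together with \eqref{vw}, gives
\[
\nu\norm{\cn v}_s\le K\nu\norm{\Ar^sQ}_0+K\Dr_0+C .
\]
The right-hand side is bounded by $K$ in $L^2(0,T)$.
\end{proof}

\section{The vorticity and the pressure gradient}\label{s:end}

\subsection{The corrected vorticity}
We write $(\curl u)_{ij}=\partial_iu_j-\partial_ju_i$ and $(u\wedge u')_{ij}=u_iu'_j-u_ju'_i$. The equation for $\curl v$ contains a term in $\eps^{-1}\nabla\theta\wedge\nabla p$. To cancel it, set
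\[
\omega=\curl v+b\wedge v,\qquad
b=\lambda\Bigl(\nabla\theta-\frac{g_1}{g_3}\nabla(\eps p)\Bigr),\qquad
\lambda=\frac{\partial_\theta g_2}{g_2}.
\]
By Proposition~\ref{prop:slow}, $\norm b_{s-1}+\nu\norm b_s\le K$. Hence
\begin{equation}\label{bv}
\norm{b\wedge v}_{s-1}\le K\norm v_{s-1},\qquad \sqrt\mu\,\norm{b\wedge v}_s\le C .
\end{equation}
In particular $\omega=O_{s-1}(1)$ and $\sqrt\mu\,\omega=O_s(1+\Dr)$.

\begin{proposition}\label{prop:curl}
We have $\sup_{[0,T]}\norm\omega_{s-1}+\sqrt\mu\,\norm{\omega}_{L^2(0,T;H^s)}\le K$.
\end{proposition}

\begin{proof}
Write $\equiv$ for equality up to a term $O_{s-1}(1+\Dr)$. Recall that $H^{s-1}$ is an algebra in which $\nabla U$ and $D_t\phi$ are bounded by $C$, and that $[D_t,\partial_j]=-\partial_jv\cdot\nabla$. The first and third equations of \eqref{sys} give
\[
D_tb\equiv\lambda\nabla\Bigl(D_t\theta-\frac{g_1}{g_3}D_t(\eps p)\Bigr)
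=\lambda\nabla\,\frac{\kappa(B_3-B_1)\theta+\eps(\Upsilon_3-\Upsilon_1)}{g_3}\equiv0,
\]
by \eqref{vw} and Lemma~\ref{lem:crude}. Since $\mu B_2v\equiv0$, it follows that
\[
D_t(b\wedge v)\equiv b\wedge D_tv\equiv-\eps^{-1}g_2^{-1}\,b\wedge\nabla p .
\]
Next, $\nabla p\wedge\nabla p=0$ implies $\nabla(g_2^{-1})\wedge\nabla p=-g_2^{-1}b\wedge\nabla p$. Therefore
\[
D_t\curl v\equiv\curl D_tv=\eps^{-1}g_2^{-1}\,b\wedge\nabla p+\mu\curl(g_2^{-1}B_2v).
\]
The singular terms cancel in the sum.

Let $n_0=\chi_2\zeta/g_2$. By Lemma~\ref{lem:crude} and \eqref{comm},
\[
\curl(g_2^{-1}B_2v)=n_0\Delta\curl v+O_{s-2}(1).
\]
Using \eqref{bv} to replace $\curl v$ by $\omega$, we obtain
\[
D_t\omega=\mu n_0\Delta\omega+O_{s-2}(\sqrt\mu)+O_{s-1}(1+\Dr).
\]
Apply $\partial^\alpha$ with $|\alpha|\le s-1$. By \eqref{comm}, the commutators with $v\cdot\nabla$ and $\mu n_0\Delta$ are bounded in $L^2$ by $C\norm\omega_{s-1}+C\mu\norm\omega_s\le C(1+\Dr)$. Lemma~\ref{lem:energy} and \eqref{diff} then give
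\[
\frac d{dt}\norm{\partial^\alpha\omega}_0^2+K^{-1}\mu\norm{\nabla\partial^\alpha\omega}_0^2\le C(1+\Dr).
\]
We conclude by \eqref{small}.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:apriori}}
By Plancherel's theorem, $\norm{\nabla v}_j\lesssim\norm{\cn v}_j+\norm{\curl v}_j$. Take $j=s-1$, and use \eqref{Aell}, \eqref{vw}, \eqref{bv} and Propositions~\ref{prop:fast} and~\ref{prop:curl}. This gives
\[
\norm{(p,v)}_s\le K\bigl(1+\norm{(p,v)}_{s-1}\bigr),\qquad \norm{(p,v)}_0\le K .
\]
Interpolation removes the $H^{s-1}$ norm. With $j=s$ we get
\[
\sqrt\mu\norm{\nabla v}_s\le K\bigl(\nu\norm{\cn v}_s+\sqrt\mu\norm\omega_s\bigr)+C .
\]
Together with Proposition~\ref{prop:slow}, this proves
\begin{equation}\label{almost}
\sup_{[0,T]}N+\norm{\Dr_1}_{L^2(0,T)}\le K,\qquad
\Dr_1:=\Dr_0+\sqrt\mu\norm{\nabla v}_s+\nu\norm{\cn v}_s .
\end{equation}

It remains to bound $\nu\nabla p$ in $L^2(0,T;H^s)$ when $\nu>0$. The equations \eqref{sys}, Lemma~\ref{lem:crude} and \eqref{vw} give
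\[
\norm{\eps\nu\partial_tv+\nu g_2^{-1}\nabla p}_s+\norm{\eps\nu\partial_tp}_s\le C+K\Dr_1 ,
\]
since $\eps\nu\,v\cdot\nabla(p,v)=O_s(1)$. Set
\[
I=\eps\nu^2\sum_{|\alpha|\le s}\scal{\partial^\alpha v}{\nabla\partial^\alpha p}.
\]
Then $|I|\le K$ by \eqref{almost}, and
\[
\frac{dI}{dt}=\sum_{|\alpha|\le s}\Bigl(\scal{\partial^\alpha(\eps\nu\partial_tv)}{\nu\nabla\partial^\alpha p}
-\scal{\nu\partial^\alpha\cn v}{\partial^\alpha(\eps\nu\partial_tp)}\Bigr).
\]
By \eqref{comm}, $[\partial^\alpha,g_2^{-1}]\nabla p=O_0(1)$. Young's inequality therefore yields
\[
\frac{dI}{dt}+K^{-1}\nu^2\norm{\nabla p}_s^2\le C+K\Dr_1^2 .
\]
Integrating, and using \eqref{small} and \eqref{almost}, we get $\nu\norm{\nabla p}_{L^2(0,T;H^s)}\le K$. This proves Proposition~\ref{prop:apriori}.\qed

\section{Uniform stability}

\subsection{Local existence}
For fixed $a$ we rely on the classical theory of symmetric hyperbolic--parabolic systems. Consider, for $u=(u',u'')$,
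\begin{equation}\label{composite}
\left\{
\begin{aligned}
&A_0'(u)\partial_tu'+\textstyle\sum_jA_j'(u)\partial_ju'=f'(u,\nabla u''),\\
&A_0''(u)\partial_tu''-\textstyle\sum_{j,l}A''_{jl}(u)\partial_j\partial_lu''=f''(u,\nabla u).
\end{aligned}
\right.
\end{equation}
The matrices are smooth and symmetric, with $A''_{jl}=A''_{lj}$. The matrices $A_0'$, $A_0''$ and $\sum A''_{jl}\xi_j\xi_l$ (for $\xi\ne0$) are positive definite. The functions $f',f''$ are smooth and vanish at the origin.

\begin{theorem}[\cite{VH}, {\cite[Chapter II]{Kaw}}; \cite{Kato,Maj} if $u''$ is absent]\label{th:local}
Let $k$ be an integer with $k>2+d/2$, or with $k>1+d/2$ if $u''$ is absent. For data in $H^k$, the system \eqref{composite} has a solution $u\in C^0([0,T];H^k)$ with $u''\in L^2(0,T;H^{k+1})$. The time $T>0$ depends only on the system and on a bound for $\norm{u(0)}_k$.
\end{theorem}

This is usually stated on $\xR^d$, and the proof on $\xT^d$ is the same. No uniformity in $a$ is required here.

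Assume \eqref{bounded}. We put \eqref{sys} in the form \eqref{composite} by replacing the pressure with a density. With $\gamma_2$ as in \eqref{delta}, let $\Pi(\theta,\rho)$ solve
\[
\partial_\theta\Pi=\gamma_2(\theta,\Pi),\qquad \Pi(0,\rho)=\rho .
\]
Since $\gamma_2$ is smooth and bounded, this flow is global. Thus $\Pi_\rho=\partial_\rho\Pi$ is positive, and $(\theta,\rho)\mapsto(\theta,\Pi)$ is a diffeomorphism of $\xR^2$ fixing the origin. Define $\rho$ by $\eps p=\Pi(\theta,\rho)$. Because $B_1=\delta B_3$ and $\Upsilon_1=\delta\Upsilon_3$, the system \eqref{sys} is equivalent to
\begin{equation}\label{sym}
\left\{
\begin{aligned}
&\frac{g_1\Pi_\rho^2}{1-\delta}D_t\rho+\Pi_\rho\cn v=0,\\
&\eps^2g_2D_tv+\Pi_\rho\nabla\rho+\gamma_2\nabla\theta=\eps^2\mu B_2v,\\
&\gamma_2g_3D_t\theta+\gamma_2\cn v=\gamma_2(\kappa B_3\theta+\eps\Upsilon_3).
\end{aligned}
\right.
\end{equation}
The first-order part is symmetric. Let $u''$ contain $v$ if $\mu>0$ and $\theta$ if $\kappa>0$, and let $u'$ contain the other unknowns. Then \eqref{sym} has the form \eqref{composite}. Theorem~\ref{th:local} with $k=s_a$ provides a regular solution of \eqref{sys}, which can be continued as long as $N$ is bounded.

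For uniqueness, consider two solutions with the same data and with $N$ bounded. Their first derivatives are bounded, and so are their second space derivatives if $\nu>0$. Subtract the two systems \eqref{sym} and take the scalar product with the difference $\dot u$. Integrate by parts in the symmetric first-order terms and in the terms coming from $B_2$ and $B_3$. If $A_0$ is the coefficient of $\partial_t$ for the first solution, this gives
\[
\frac d{dt}\scal{A_0\dot u}{\dot u}+c'\norm{\nabla\dot u''}_0^2\le C'\norm{\dot u}_0\bigl(\norm{\dot u}_0+\norm{\nabla\dot u''}_0\bigr),
\]
where $c',C'>0$ depend on $a$ and on the two solutions. By Gronwall's lemma, $\dot u=0$.

\subsection{Proof of Theorem~\ref{th:main}}\label{ss:end}
By the Sobolev embedding there is $\Lambda=\Lambda(M_0)$ such that $\norm{\phi(0)}_{L^\infty}\le\Lambda-1$ whenever $N(0)\le M_0$. Choose a bounded smooth function $\tau$ with $\tau(z)=z$ for $|z|\le\Lambda$. In $g_i,\chi_i,\beta,\zeta,\eta$, replace the arguments $\theta$ and $\eps p$ by $\tau(\theta)$ and $\tau(\eps p)$. The new system satisfies Assumption~\ref{assu} and \eqref{bounded}, and its coefficients depend only on $M_0$ and on the original ones.

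Take $K_*$ from Proposition~\ref{prop:apriori} for this system, and put $M=K_*+1$. Let $U$ be its maximal regular solution, defined on $[0,T^*)$. The function $\Omega(t)=\norm U_{\Hr^s_a(t)}$ is continuous and $\Omega(0)\le K_*$. By Proposition~\ref{prop:apriori}, it takes no value in $(K_*,M]$ for $t\le T_M$. Hence $\Omega(t)\le K_*$ for all $t<T^*$ with $t\le T_M$. The continuation property then forces $T^*>T_M$.

By Lemma~\ref{lem:crude}, $\norm{\partial_t\phi}_{L^\infty}\le C$ on $[0,T_M]$. So $\norm{\phi}_{L^\infty}\le\Lambda$ up to the time $T=\min(T_M,1/C)$, which does not depend on $a$ or on the data. On $[0,T]$ the truncation has no effect, and $U$ solves the original system.

Finally, two solutions of the original system with $N$ bounded both solve a truncated system, provided $\Lambda$ is taken large enough. If they have the same data, they coincide by the previous subsection.\qed

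\appendix
\section{The energy inequality}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Let $J_n$ be a sequence of mollifiers in $x$. Friedrichs' lemma~\cite{Fri} states that, for a bounded Lipschitz function $g$, the operators $[J_n,g\partial_j]$ are uniformly bounded on $L^2$ and tend to zero strongly. The functions $v$ and $\phi$ are Lipschitz in $x$, so $W_n=J_nW$ satisfies
\[
GD_tW_n+SW_n=GJ_n(G^{-1}f)+e_n,\qquad e_n\to0\ \text{ in }L^2(0,T;L^2).
\]
Take the scalar product with $2W_n$. The term $\scal{SW_n}{W_n}$ vanishes. Integrate in time and let $n\to\infty$, using that multiplication by a bounded Lipschitz function is continuous on $H^1$ and on $H^{-1}$. This gives the integrated form of
\[
\frac d{dt}\scal{GW}W=2\scal fW+\scal{(D_tG+G\cn v)W}W .
\]
By Lemma~\ref{lem:crude}, $\norm{D_tG+G\cn v}_{L^\infty}\le C$.
\end{proof}

\end{document}
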